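# Periodic Words, Factor Maps and the Chomsky Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A subshift with dense periodic points is determined by either of two formal languages: the central language of its segments and the cyclic language of its periods. Troll stated in 1993 that factor maps preserve membership of both languages in every full trio, so that they never raise Chomsky complexity. For the cyclic language this is false, and we determine the exact law for every Chomsky level and for bounded, countable and arbitrary fibres. A context-free cyclic language can lose context-freeness under a two-to-one map and can become P-complete under a general one, but it always remains context-sensitive. The higher levels can jump to the second level of the arithmetical hierarchy. We characterize the subshifts that arise as factors from each level. The smallest full trio that contains the context-free languages and satisfies Troll's statement is the family of all arithmetical languages. Conjugacy invariance, in contrast, survives and extends to flow equivalence for every trio.

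## 1 Introduction

The sections are described below in order. All of them concern the main theorem of Troll [21, Theorem 4.10], which makes two assertions about a factor map $X\to Y$ and a full trio $\mathcal C$. Its *central half* says that $L(X)\in\mathcal C$ implies $L(Y)\in\mathcal C$, and extends an argument of Culik, Hurd and Yu [8]. Its *cyclic half* says the same of the cyclic languages $L_c(X)$ and $L_c(Y)$ when periodic points are dense.

Section 2 recalls subshifts (cf. [14]) and examines how periodic points lift through a factor map. It also introduces three examples built for later use.

Section 3 collects facts about formal languages (cf. [12]) and proves the lemmas on grammars that we need. The first uses a crossing argument of the kind familiar from shuffles of languages (cf. [1]). The others describe the loops of a grammar. Loops are sorted by their effect on the stack height, as in the enumeration of periodic points of Dyck and sofic-Dyck shifts (cf. [13, 2]).

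Section 4 links subshifts and languages. Both languages keep their trios under flow equivalence (Theorem 4.2). This is a short consequence of the Parry–Sullivan theorem [19]; for flow invariants taken from syntactic semigroups cf. [7]. We then show that every nonsofic subshift with dense periodic points gives rise to a two-to-one factor with a non-context-free cyclic language (Theorem 4.3), which refutes the cyclic half. Theorem 4.4 identifies the class of subshifts that each Chomsky level generates under factor maps.

Section 5 finds the complexity of the cyclic languages of these factors. The outcome is Main Theorem 5.3, which replaces Troll's inequality by an optimal bound at every level. Theorem 5.4 treats general trios. It resembles the theorem of Lohrey and Zetzsche [15] that a Boolean closed full trio with a nonregular member contains the arithmetical hierarchy, but no complementation is available here.

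The regular level is classical, and regular cyclic languages are studied in [4, 3]. We know of no earlier correction of the cyclic half and no earlier determination of the other levels.

## 2 Subshifts and Their Factors

### 2.1 Basic definitions

Alphabets are finite and $\varepsilon$ is the empty word. We write $u\prec v$ if $u$ is a segment of the word or sequence $v$. For a language $K$, let $\operatorname{Seg}K$ be the set of segments of its words, and let $\operatorname{Rot}K=\{vu: uv\in K\}$. A *subshift* is a nonempty closed set $X\subset A^{\mathbb Z}$ with $\sigma X=X$, where $\sigma$ is the shift. For $w\ne\varepsilon$, the periodic sequence with a copy of $w$ starting at position $0$ is written $w^\infty$.

**Definition 2.1** (cf. [21]). The *central language* $L(X)$ is the set of segments of points of $X$. The *cyclic language* is
$$L_c(X)=\{w\neq\varepsilon: w^\infty\in X\}\cup\{\varepsilon\}=\{w: w^*\subset L(X)\}.\tag{1}$$
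The subshift $X$ is *cyclic* if its periodic points are dense, that is, if
$$L(X)=\operatorname{Seg}L_c(X).\tag{2}$$
It is *sofic* if $L(X)$ is regular. It is *mixing* if any two words of $L(X)$ can be joined inside $L(X)$ by words of every sufficiently large length.

A *factor map* $\Phi:X\to Y$ is a continuous surjection commuting with $\sigma$. It is given by a local rule $\phi$ on the blocks of some length $2r+1$ [14]. Factors of cyclic subshifts are cyclic, and factors of mixing subshifts are mixing. Define a length-preserving map $\Phi_c:L_c(X)\to L_c(Y)$ by $\Phi(w^\infty)=\Phi_c(w)^\infty$ and $\Phi_c(\varepsilon)=\varepsilon$.

**Lemma 2.2.** *Let $\Phi:X\to Y$ be a factor map and $K=\Phi_c(L_c(X))$.*

1. *If all fibres have at most $d$ points, then $L_c(Y)=\{w: w^k\in K\text{ for some }1\le k\le d\}$.*
2. *If all fibres are countable, then $L_c(Y)=\{w:w^k\in K\text{ for some }k\ge1\}$.*
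3. *If $X$ is cyclic, then $L(Y)=\operatorname{Seg}K$ and $L_c(Y)=\{w:\forall k\ \exists v\in K,\ w^k\prec v\}$.*

*Proof.* If $w^k\in K$, then $w\in L_c(Y)$. Conversely, let $w^\infty\in Y$. The fibre over $w^\infty$ is compact and is permuted by $\sigma^{|w|}$. It contains a point fixed by $\sigma^{k|w|}$ exactly when $w^k\in K$. This proves 1.

For 2, take a minimal subset of the fibre under $\sigma^{|w|}$. It is countable and compact, so it has an isolated point by Baire's theorem. That point is recurrent, hence periodic.

For 3, the images of the periodic points of $X$ are dense in $Y$. Now apply (1). □

### 2.2 Example 1: Coded subshifts

For a nonempty set $C\subset A^+$, the *coded subshift* $X(C)$ is the subshift with central language $\operatorname{Seg}C^*$ (cf. [5]). It is cyclic. It is mixing if the lengths of the words of $C$ have greatest common divisor $1$.

We shall use
$$X_*=X(C_*),\qquad C_*=\{ca^nb^n:n\ge0\}.$$
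This subshift is mixing. It is not sofic, since $L(X_*)\cap ca^*b^*c$ is not regular. A periodic point containing $c$ is a concatenation of words of $C_*$, and the only other periodic points are $a^\infty$ and $b^\infty$. Hence
$$L_c(X_*)=\operatorname{Rot}(C_*^{\,*})\cup a^*\cup b^*.\tag{3}$$

### 2.3 Example 2: Reading a period in two passes

Let $X\subset A^{\mathbb Z}$ be cyclic. Take two copies $A_i=\{a_i:a\in A\}$ of $A$, for $i=0,1$, and put $B=A_0\cup A_1\cup\{\#\}$. For $w\in(A_0\cup A_1)^*$, let $w^{(i)}\in A^*$ be the word spelled by the letters of $w$ that lie in $A_i$.

We use letters $(b,s)$ with $b\in B$ and a *state* $s\in\{0,1\}$. Let $\Omega$ be the subshift of finite type in which the state changes after each $\#$ and nowhere else. Call $(a_i,s)$ *active* if $i=s$. Let $h$ be the homomorphism that sends each active $(a_i,s)$ to $a$ and erases all other letters. Put
$$Z_X=\{z\in\Omega: h(u)\in L(X)\text{ for all }u\prec z\}.$$
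Let $\pi:Z_X\to Y_X$ be the factor map that forgets the states.

**Lemma 2.3.**

1. *$L_c(Z_X)=h^{-1}(L_c(X))\cap L_c(\Omega)$.*
2. *$Z_X$ is cyclic, and it is mixing if $X$ is.*
3. *$\pi$ is at most two-to-one. For $w\in(A_0\cup A_1)^*$,*
$$w\#\in L_c(Y_X)\iff w^{(0)}w^{(1)}\in L_c(X).\tag{4}$$

*Proof.* Part 1 follows from (1).

For 2, let $u\in L(\Omega)$ be nonempty with $h(u)\in L(X)$. Choose $v$ with $h(u)v\in L_c(X)$. Append to $u$ active letters spelling $v$, followed by one $\#$ if that is needed to return to the initial state. The result lies in $L_c(Z_X)$. Thus $L(Z_X)=h^{-1}(L(X))\cap L(\Omega)$, and $Z_X$ is cyclic.

If $X$ is mixing and $u,u'\in L(Z_X)$, choose $v$ with $h(u)vh(u')\in L(X)$. Join $u$ to $u'$ by active letters spelling $v$, any number of inactive letters, and one $\#$ if needed.

For 3, a point of $\Omega$ is determined by its $B$-coordinates and its state at position $0$. The two lifts of $(w\#)^\infty$ to $\Omega$ have period $2|w\#|$. The images of these periods under $h$ are $w^{(0)}w^{(1)}$ and its rotation $w^{(1)}w^{(0)}$. Apply part 1. □

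### 2.4 Example 3: Hidden markers

Let $B$ be any alphabet, and let $c,\#_0,\#_1$ be new letters. The last two are called *markers*. For $w\in B^*$ and $s=s_1\cdots s_j\in\{0,1\}^+$, write
$$[w,s]=w\#_{s_1}w\#_{s_2}\cdots w\#_{s_j}.$$
For $E\subset B^*\times\{0,1\}^+$, put
$$C_E=cB^*\cup\{c[w,s]:(w,s)\in E\},\qquad X_E=X(C_E).$$
Since $c\in C_E$, the subshift $X_E$ is mixing. Let $\Psi:X_E\to Y_E$ replace both markers by $\#$.

**Lemma 2.4.**

1. *For $w\in B^*$, we have $w\#\in L_c(Y_E)$ if and only if $(w,s)\in E$ for infinitely many $s$.*
2. *$L_c(X_E)=\operatorname{Rot}(C_E^{\,*})\cup B^*\cup\operatorname{Rot}W_E$. Here $W_E$ consists of the words $[w,s]$ such that every power of $s$ is a segment of some $s'$ with $(w,s')\in E$.*

*Proof.* A segment without $c$ lies within a single word of $C_E$. So for $k\ge2$, the word $(w\#)^k$ belongs to $L(Y_E)$ exactly when $(w,s)\in E$ for some $s$ with $|s|\ge k$. This proves 1.

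The three sets in 2 correspond to periodic points that contain $c$, that contain neither $c$ nor a marker, and that contain a marker but no $c$. In the last case every segment lies within a word $[w,s']$ with $(w,s')\in E$. In particular, the same word $w$ separates all consecutive markers. □

## 3 Formal Languages

### 3.1 Basic definitions

A *trio* is a family of languages, not all empty, that is closed under nonerasing homomorphisms, inverse homomorphisms and intersection with regular languages. It is *full* if it is closed under all homomorphisms. We use the strictly increasing chain
$$\mathrm{REG}\subset\mathrm{CF}\subset\mathrm{CS}\subset\mathrm{REC}\subset\mathrm{RE}\subset\Pi_2.\tag{5}$$
Its first five members are the trios of regular, context-free, context-sensitive, recursive and recursively enumerable languages. The classes $\Sigma_n,\Pi_n$ form the arithmetical hierarchy, with $\Sigma_1=\mathrm{RE}$. Languages may contain $\varepsilon$, so CS is nondeterministic linear space.

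Besides textbook material [12], we use the following facts.

- **(F1)** REG and CF are closed under Seg and Rot. For Rot and CF this is due to Oshiba and Maslov (cf. [17]). Thus the language (3) is context-free.
- **(F2)** If $K$ is regular, so is $\{w:w^*\subset K\}$. Indeed, membership depends only on the image of $w$ in the syntactic monoid of $K$.
- **(F3)** Every context-free language without $\varepsilon$ has a grammar whose productions have the form $N\to a\alpha$, where $a$ is a terminal and $\alpha$ consists of at most two variables [10].
- **(F4)** The reachable stack contents of a pushdown automaton form a regular language [6].
- **(F5)** The Thue–Morse sequence $\theta_1\theta_2\cdots$, where $\theta_i$ is the parity of the binary digit sum of $i$, contains no nonempty cube [16].
- **(F6)** Every recursively enumerable language is accepted by an automaton with one-way input and two counters [18, 12].
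- **(F7)** Evaluation of monotone Boolean circuits is P-complete under logarithmic-space reductions [9].

### 3.2 A criterion for regularity

**Lemma 3.1.** *Let $F\subset A^*$ be closed under segments. Let $M$ be a context-free language of words*
$$u_0\diamond_1u_1\diamond_2v_0\diamond_3v_1\qquad\text{with }u_0v_0\in F,\ u_1v_1\in F,$$
*where the $\diamond_i$ are new letters. Suppose that whenever $uv\in F$, there is $z\in A^*$ with $u\diamond_1u\diamond_2vz\diamond_3vz\in M$. Then $F$ is regular.*

*Proof.* Take a grammar for $M$ in Chomsky normal form, with start symbol $N_0$. For each variable $N$ define the following subsets of $A^*$, where $x,y,z\in A^*$ are existentially quantified:
$$I_N=\{u:N\Rightarrow^*x\diamond_1u\diamond_2y\},\qquad J_N=\{v:N_0\Rightarrow^*xNy\diamond_3vz\},$$
$$I'_N=\{u:N_0\Rightarrow^*u\diamond_1xNy\},\qquad J'_N=\{v:N\Rightarrow^*x\diamond_2vz\diamond_3y\}.$$
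Substituting one derivation into the other shows that $I_NJ_N\subset F$ and $I'_NJ'_N\subset F$.

Let $uv\in F$, and take a derivation tree of $u\diamond_1u\diamond_2vz\diamond_3vz$. Consider the lowest node above all three letters $\diamond_i$. One of its two children, labelled $N$ say, lies above exactly two of them, and these are consecutive. If they are $\diamond_1,\diamond_2$, then $(u,v)\in I_N\times J_N$. Otherwise $(u,v)\in I'_N\times J'_N$.

Thus $\{v:uv\in F\}$ is the union of the sets $J_N$ with $u\in I_N$ and the sets $J'_N$ with $u\in I'_N$. So $F$ has finitely many left quotients. □

### 3.3 The loops of a grammar

Let $Y$ be a subshift with $L(Y)$ context-free. Fix a grammar for $L(Y)\setminus\{\varepsilon\}$ as in (F3), with variable set $V$, start symbol $N_0$ and no useless variables.

A *stack* is a word in $V^*$, with its top on the left. Its *height* is its length. A production $p=(N\to a\alpha)$ acts partially on stacks by $(N\gamma)\cdot p=\alpha\gamma$. It has *label* $\lambda(p)=a$ and *height change* $\Delta(p)=|\alpha|-1\in\{-1,0,1\}$. These notions extend to words of productions.

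Let $\mathcal R$ be the set of stacks reachable from $N_0$. By (F4) it is accepted by a deterministic finite automaton, with $m$ states say. Since no variable is useless, each variable is the top of a stack in $\mathcal R$, and each variable can be removed from the top by some word of productions. In particular, $\mathcal R$ is closed under suffixes.

Let $T$ be the set of words of productions that can be applied to some stack in $\mathcal R$. Equivalently, $T$ consists of the segments of complete leftmost derivations. Hence
$$\lambda(T)=L(Y).\tag{6}$$
A *loop* is a word $v$ with $v^*\subset T$. The set $Q$ of loops is closed under rotation, because $T$ is closed under segments. Define
$$\mathcal B=\{\beta\in V^+:\text{every power of }\beta\text{ is a prefix of a stack in }\mathcal R\},$$
$$U_+=\{v:N\cdot v\in NV^*\text{ for some }N\in V\},\qquad U_-=\{v:\beta\cdot v=\varepsilon\text{ for some }\beta\in\mathcal B\}.$$

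**Lemma 3.2.** *We have $Q=\operatorname{Rot}(U_+\cup U_-)$, and this language is context-free.*

*Proof.* If $N\cdot v\in NV^*$, every power of $v$ applies to a reachable stack with top $N$. If $\beta\in\mathcal B$ and $\beta\cdot v=\varepsilon$, then $v^k$ applies to a reachable stack with prefix $\beta^k$. So $\operatorname{Rot}(U_+\cup U_-)\subset Q$.

Conversely, let $v$ be a nonempty loop and put $d=\Delta(v)$.

Suppose $d\ge0$. Rotate $v$ to start at a place where the partial sum of $\Delta$ is least. All partial sums are then nonnegative. So $v$ applies to the left side $N$ of its first production alone, and $N\cdot v$ has length $d+1$. Since $v^2\in T$, the stack $N\cdot v$ begins with $N$. Thus $v\in U_+$.

Suppose $d<0$. Rotate $v$ to end at the first place where the partial sum is least. The partial sums of all proper prefixes then exceed $d$. Whenever $v$ applies to a stack, it therefore just removes the top $-d$ letters. These letters form a word $\beta$ determined by $v$: they are the left sides of the productions applied when the partial sum first equals $0,-1,\dots,d+1$. A reachable stack to which $v^k$ applies must begin with $\beta^k$. So $\beta\in\mathcal B$ and $v\in U_-$.

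Finally, $\mathcal B$ is regular by (F2). A pushdown automaton recognizes $U_+$ or $U_-$ by first pushing a guessed $N\in V$ or $\beta\in\mathcal B$, then executing the productions it reads, and then checking the resulting stack. Apply (F1). □

The *spread* of a run is the difference between the greatest and least heights of the stacks it visits. For $n\ge1$ put
$$H=n\max(|V|,m),\qquad \ell=n(|V|+1)^H.\tag{7}$$

**Lemma 3.3.** *Let $u$ apply to a stack in $\mathcal R$. If this run has spread at least $H$, or if $|u|\ge\ell$, then $u$ contains a nonempty loop whose length is divisible by $n$.*

*Proof.* Let $\gamma_t$ be the stack after $t$ steps. All these stacks lie in $\mathcal R$.

*Case 1: $|\gamma_t|=|\gamma_s|+H$ for some $s<t$.* For $0\le i\le H$, let $t_i$ be the last time in $[s,t]$ at which the height is $|\gamma_s|+i$. These times increase with $i$. For some $i<j$, the stacks at $t_i$ and $t_j$ have the same top $N$, and $t_i\equiv t_j\pmod n$. Between these times the height never falls below its value at $t_i$. So the intervening word $v$ satisfies $N\cdot v\in NV^*$, and $v\in U_+$.

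*Case 2: $|\gamma_t|=|\gamma_s|-H$ for some $s<t$.* Let $t_i$ be the first time in $[s,t]$ at which the height is $|\gamma_s|-i$. Then $\gamma_{t_i}$ is $\gamma_s$ without its first $i$ letters. For some $i<j$, we have $t_i\equiv t_j\pmod n$, and the automaton for $\mathcal R$ is in the same state after $i$ letters of $\gamma_s$ as after $j$ letters.

Write $\gamma_s=\alpha\beta\delta$ with $|\alpha|=i$ and $|\alpha\beta|=j$. Then $\alpha\beta^k\delta\in\mathcal R$ for all $k$. Closure under suffixes gives $\beta\in\mathcal B$. The word $v$ between $t_i$ and $t_j$ satisfies $\beta\cdot v=\varepsilon$, so $v\in U_-$.

*Case 3: the spread is less than $H$, and $|u|\ge\ell$.* The stacks consist of a fixed bottom part and a top part of length at most $H$. So there are at most $(|V|+1)^H$ of them. Some stack occurs at two times that are congruent modulo $n$, and the word between these times is a loop. □

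## 4 Subshifts and Languages under Factor Maps

### 4.1 What holds for every trio

Part 1 of the next lemma is the central half of Troll's theorem (cf. [8, 21]). We include a proof in a form that does not need fullness.

**Lemma 4.1.** *Let $\mathcal C$ be a trio and $\Phi:X\to Y$ a factor map.*

1. *If $L(X)\in\mathcal C$, then $L(Y)\in\mathcal C$.*
2. *If $L_c(X)\in\mathcal C$, then $\Phi_c(L_c(X))\in\mathcal C$.*

*Proof.* Regard the blocks in $A^{2r+1}$ as letters, and extend the local rule $\phi$ to all of them. Let $\Omega$ be the subshift of finite type in which consecutive blocks overlap in $2r$ symbols. If $\mu$ sends each block to its middle symbol, then
$$\Phi_c(L_c(X))=\phi\big(\mu^{-1}(L_c(X))\cap L_c(\Omega)\big).$$
This proves 2.

For 1, let $R$ be the regular language obtained from $L(\Omega)$ by priming the first letter of each nonempty word. Let $g$ send a primed block to the whole block, read as a word, and an unprimed block to its last symbol. Let $\phi$ ignore primes. Then $L(Y)=\phi(g^{-1}(L(X))\cap R)$. □

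A *symbol expansion* replaces every occurrence of one letter $a$ by $a\bullet$, where $\bullet$ is new. By the theorem of Parry and Sullivan [19], *flow equivalence* of subshifts is the equivalence relation generated by conjugacies and symbol expansions (cf. [7]).

**Theorem 4.2.** *Let $X$ and $X'$ be flow equivalent, and let $\mathcal C$ be any trio. Then*
$$L(X)\in\mathcal C\iff L(X')\in\mathcal C,\qquad L_c(X)\in\mathcal C\iff L_c(X')\in\mathcal C.$$

*Proof.* A conjugacy preserves periods, so $\Phi_c$ is onto and Lemma 4.1 applies in both directions.

Now let $X'$ be the expansion of $X$ by the homomorphism $e:a\mapsto a\bullet$. Then $L(X)=e^{-1}(L(X'))$ and $L_c(X)=e^{-1}(L_c(X'))$.

For the other direction, let $\Omega$ be the subshift of finite type defined by $x_i=a\iff x_{i+1}=\bullet$. Let $g$ erase $\bullet$, send a new letter $\bullet'$ to $a$, and fix the other letters. Then $L_c(X')=g^{-1}(L_c(X))\cap L_c(\Omega)$. Let $R$ be $L(\Omega)$ with any initial $\bullet$ replaced by $\bullet'$. Removing the prime from the words of $g^{-1}(L(X))\cap R$ gives $L(X')$. □

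### 4.2 Failure of the cyclic half

The proof of the cyclic half in [21, Lemma 4.8] uses the equality $L_c(Y)=\Phi_c(L_c(X))$. This fails when a periodic point has no preimage of the same period. By Lemma 2.2 one must at least extract roots of words, and the next theorem shows that this can change the Chomsky level.

**Theorem 4.3.** *Let $X$ be cyclic, and let $\pi:Z_X\to Y_X$ be the at most two-to-one map of Example 2. Then $L_c(Z_X)$ belongs to every trio containing $L_c(X)$, whereas*
$$L_c(Y_X)\text{ is context-free}\iff X\text{ is sofic}.$$
*In particular, for $X=X_*$ the map $\pi$ is a factor map of mixing cyclic subshifts with $L_c(Z_X)\in\mathrm{CF}$ and $L_c(Y_X)\notin\mathrm{CF}$.*

*Proof.* The first assertion follows from Lemma 2.3(1). If $X$ is sofic, then (F2), (2) and Lemma 4.1 show successively that $L_c(X)$, $L_c(Z_X)$, $L(Z_X)$, $L(Y_X)$ and $L_c(Y_X)$ are regular.

Suppose that $L_c(Y_X)$ is context-free. Insert the letters $\diamond_i$ by an inverse homomorphism, intersect with
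$$A_0^*\diamond_1A_1^*\diamond_2A_0^*\diamond_3A_1^*\,\#,$$
and then drop $\#$ and the subscripts of the letters of $A_0\cup A_1$. By (4), the resulting context-free language is
$$M=\{u_0\diamond_1u_1\diamond_2v_0\diamond_3v_1: u_0v_0u_1v_1\in L_c(X)\}.$$
If $uv\in L(X)$, there is $z$ with $uvz\in L_c(X)$, and then $(uvz)^2\in L_c(X)$. So Lemma 3.1 applies with $F=L(X)$, and $X$ is sofic. □

### 4.3 The factors generated by each level

**Theorem 4.4.** *Let $Y$ be a cyclic subshift.*

1. *$Y$ is a factor of a cyclic subshift with regular cyclic language if and only if $L(Y)$ is regular.*
2. *$Y$ is a factor of a cyclic subshift with context-free cyclic language if and only if $L(Y)$ is context-free.*
3. *The following are equivalent:*
   - *(a) $Y$ is a factor of a cyclic subshift with context-sensitive cyclic language;*
   - *(b) $Y$ is a factor of a cyclic subshift with recursively enumerable cyclic language;*
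   - *(c) there is a recursively enumerable $D\subset L_c(Y)$ with $\operatorname{Seg}D=L(Y)$.*

*Proof.* Necessity in 1 and 2 follows from (2), (F1) and Lemma 4.1. For sufficiency in 1, take $Y$ itself and use (F2).

For sufficiency in 2, use the notation of Section 3.3. Let $X$ be the closure of $\{v^\infty:v\in Q\setminus\{\varepsilon\}\}$. All segments of its points lie in $T$. Hence $L_c(X)=Q$, which is context-free by Lemma 3.2. By (6), $\lambda$ maps $X$ into $Y$.

Let $w^\infty\in Y$ and put $n=|w|$. By (6) there is $u\in T$ with $\lambda(u)=w^\ell$, where $\ell$ is as in (7). Lemma 3.3 gives a nonempty loop $v\prec u$ of length divisible by $n$. Then $\lambda(v)^\infty$ is a shift of $w^\infty$. So the closed set $\lambda(X)$ contains all periodic points of $Y$, and it equals $Y$.

In 3, (a) implies (b) trivially. For (b)⇒(c), take $D=\Phi_c(L_c(X))$ and use Lemma 2.2(3).

Assume (c), and fix a Turing machine accepting $D$. For each pair $(w,j)$ such that $1\le|w|\le j$ and the machine accepts $w$ within $j$ steps, form the two-track periodic point
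$$x_{w,j}=\big(w^\infty,\ (c\,\theta_1\cdots\theta_j)^\infty\big).$$
Let $X$ be the closure of the union of their orbits. It is cyclic, and projection to the first track maps it onto $Y$.

Let $x\in X$ be periodic. Its second track contains $c$, since otherwise all its segments would occur in the Thue–Morse sequence, contrary to (F5). So it contains $c\,\theta_1\cdots\theta_jc$ for some $j$. Only finitely many of the chosen orbits contain this word, and therefore $x$ lies on one of them.

To decide whether $u^\infty\in X$, it thus suffices to compare $u^\infty$ with the shifts of the points $x_{w,j}$ with $j<|u|$. Enumerating $w$ and $j$, simulating $j$ steps, and comparing the sequences over a common period with binary counters all take space $O(|u|)$. So $L_c(X)$ is context-sensitive. □

## 5 Complexity of the Cyclic Languages of Factors

### 5.1 The context-free level

By Theorem 4.4(2), at this level we must study all cyclic subshifts with context-free central language.

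**Theorem 5.1.** *If $L(Y)$ is context-free, then $L_c(Y)$ is context-sensitive and decidable in polynomial time. There is a mixing cyclic subshift $Y$ with $L(Y)$ context-free and $L_c(Y)$ P-complete.*

*Proof.* **Polynomial time.** A nonempty word $w$ lies in $L_c(Y)$ exactly when $L(Y)\cap w^*$ is infinite. A grammar for this intersection can be constructed, and tested for finiteness, in polynomial time [12].

**Linear space.** On input $w$ of length $n\ge1$, take $H$ and $\ell$ from (7). Guess a word $\tau$ with $|\tau|\le H$ that is a prefix of a stack in $\mathcal R$; this is a regular condition. Then guess productions one at a time, with labels spelling $www\cdots$, and apply them starting from $\tau$. Accept as soon as the spread reaches $H$ or $\ell$ steps have been made. The stack has height at most $2H=O(n)$, and the step counter needs $O(n)$ bits.

Suppose the procedure accepts. The same productions apply to a reachable stack with prefix $\tau$. By Lemma 3.3 they contain a nonempty loop whose label is a power of a rotation of $w$. By (6), $w\in L_c(Y)$.

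Conversely, let $w\in L_c(Y)$. Choose a run with label $w^\ell$ from some $\gamma\in\mathcal R$. Until its spread reaches $H$, the run touches no letter of $\gamma$ beyond the first $H$. So the procedure accepts with $\tau$ the prefix of $\gamma$ of length $\min(H,|\gamma|)$.

**A hard subshift.** We encode circuits by graphs with call and return edges, a device used for interprocedural reachability (cf. [20]). Here we must also control paths that start in the middle of a computation.

A *record* is a word $\#b^i\xi a^j$ with $i,j\ge1$ and $\xi\in p^+\cup q^+\cup\{e\}$. It represents an edge from vertex $i$ to vertex $j$ with label $\xi$. We read $p^r$ and $q^r$ as the opening and closing bracket of kind $r$, and $e$ as neutral. A path is *balanced* if its brackets are properly matched. It is *consistent* if its sequence of labels is a segment of a balanced sequence.

A *block* is the letter $c$ followed by one or more records, so it describes a labelled graph. Let $C$ consist of the nonempty sequences of blocks from which one record per block can be chosen so that the chosen edges form a balanced path from vertex $1$ to vertex $1$.

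A pushdown automaton recognizes $C$. Its stack holds the kinds of the open brackets and, above them, the current vertex, all in unary with delimiters. At a chosen record it checks $b^i$ by popping the current vertex, pushes or checks the bracket, and pushes $j$.

The set $C$ is closed under concatenation, and it contains $c\#bea$ and $c\#bea\#bea$, of lengths $5$ and $9$. So $Y=X(C)$ is mixing and cyclic, and $L(Y)=\operatorname{Seg}C$ is context-free. If a block $w$ describes the graph $\Gamma$, then:

- (A) if $\Gamma$ has a nonempty balanced closed path at $1$, some power of $w$ lies in $C$, so $w\in L_c(Y)$;
- (B) if $w\in L_c(Y)$, then $w^kc\in\operatorname{Seg}C$ for all $k$, so $\Gamma$ has arbitrarily long consistent paths.

**The reduction.** Take a monotone circuit. Each gate is a constant, or an AND or OR of two earlier gates, and the last gate $o$ is the output. Number the wires. Give each gate $g$ vertices $g^-$ and $g^+$, and give each AND gate a third vertex $g^\circ$. For a wire $r$ from $h$ into $g$, add the edges
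$$x_r\xrightarrow{\ p^r\ }h^-,\qquad h^+\xrightarrow{\ q^r\ }y_r.$$
If $g$ is an OR gate, $(x_r,y_r)=(g^-,g^+)$. If $g$ is an AND gate, $(x_r,y_r)$ is $(g^-,g^\circ)$ for its first wire and $(g^\circ,g^+)$ for its second. For each true constant $g$, add a neutral edge $g^-\to g^+$. Finally add a neutral *reset* edge $o^+\to o^-$, and number $o^-$ as vertex $1$. A block $w$ describing this graph is computable in logarithmic space.

First consider paths without reset. A balanced path splits into pieces of two kinds. One is the neutral edge of a true constant. The other goes from $x_r$ to $y_r$ and consists of the $p^r$-edge, a balanced path from $h^-$ to $h^+$, and the $q^r$-edge. Each piece moves forward in the order $g^-<g^\circ<g^+$ within one gate, so there are at most two pieces. Induction on $g$ now gives:

- a balanced path starting at a vertex of $g$ ends at a vertex of $g$;
- its length is bounded in terms of the circuit;
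- there is a balanced path from $g^-$ to $g^+$ if and only if $g$ is true.

A consistent path consists of balanced parts separated first by unmatched closing brackets and then by unmatched opening brackets. Each unmatched closing bracket leads to a later gate, and each unmatched opening bracket leads to an earlier one. Hence consistent paths without reset have bounded length. Moreover, such a path from $o^-$ to $o^+$ is balanced. It has no unmatched closing bracket because $o$ is the last gate, and then no unmatched opening bracket because it ends at $o$.

If $o$ is true, the reset edge closes a balanced path at $1$, and (A) gives $w\in L_c(Y)$. If $o$ is false, a consistent path uses the reset edge at most once. Its length is then bounded, and (B) gives $w\notin L_c(Y)$. By (F7), $L_c(Y)$ is P-complete. □

### 5.2 The higher levels

Say that a subshift $Y$ *displays* $K\subset B^*$ if
$$K=\{w\in B^*:w\#\in L_c(Y)\}.$$
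In that case $K$ lies in every full trio containing $L_c(Y)$, and $K$ is many-one reducible to $L_c(Y)$.

**Proposition 5.2.**

1. *Every $K\in\mathrm{RE}$ is displayed by a finite-to-one factor of a mixing cyclic subshift $X$ with $L_c(X)\in\mathrm{CS}$.*
2. *For $n\ge1$, every $K\in\Pi_{n+1}$ is displayed by a factor of a mixing cyclic subshift $X$ with $L_c(X)\in\Sigma_n$. If $n=1$, one can have $L_c(X)\in\mathrm{CS}$.*

*Proof.* Both parts use the map $\Psi:X_E\to Y_E$ of Example 3.

For 1, take a deterministic Turing machine that halts exactly on the words $w\in K$, after $t(w)$ steps. Put
$$E=\{(w,(0^{t(w)}1)^k):w\in K,\ k\ge1\}.$$
By Lemma 2.4(1), $Y_E$ displays $K$. In Lemma 2.4(2) we have $\operatorname{Rot}W_E=\operatorname{Rot}\{[w,s]:(w,s)\in E\}$. Whether $(w,s)\in E$ is decided in linear space by running the machine for at most $|s|$ steps. Hence $L_c(X_E)\in\mathrm{CS}$.

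A preimage of $y\in Y_E$ is determined by the subscripts of its markers. Consider a marker with a $c$ somewhere to its left. The text between the nearest such $c$ and the first marker after it gives $w$. The subscripts from there to the next $c$ follow $0^{t(w)}10^{t(w)}1\cdots$, so they are determined.

The remaining markers lie in one interval without $c$. If there is at most one, there are at most two choices. Otherwise they are separated by a single word $w\in K$, and their subscripts are consecutive letters of $(0^{t(w)}1)^\infty$. This leaves at most $t(w)+1$ choices. So $\Psi$ is finite-to-one.

For 2, we first find a relation $R$ such that $w\in K$ exactly when $R(w,j)$ holds for infinitely many $j$. Write $w\in K\iff\forall i\ S(w,i)$ with $S\in\Sigma_n$. If $n>1$, let $R(w,j)$ mean $\forall i\le j\ S(w,i)$; this is a $\Sigma_n$ relation. If $n=1$, take a machine that on input $w$ tries to verify $S(w,0),S(w,1),\dots$ in turn. Let $R(w,j)$ mean that it completes a verification at step $j$. This is decidable in space $O(|w|+j)$.

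Put
$$E=\{(w,\theta_1\cdots\theta_j):j\ge1,\ R(w,j)\}.$$
By Lemma 2.4(1), $Y_E$ displays $K$. By (F5), $W_E$ is empty, so $L_c(X_E)=\operatorname{Rot}(C_E^{\,*})\cup B^*$. This language is in $\Sigma_n$, and in CS when $n=1$. □

### 5.3 The exact law for the Chomsky hierarchy

**Main Theorem 5.3.** *Let $\Phi:X\to Y$ be a factor map of cyclic subshifts. If $L_c(X)$ belongs to the class on the left, then $L_c(Y)$ belongs to the class shown for the given kind of fibres.*

| $L_c(X)$ | bounded fibres | countable fibres | arbitrary fibres |
|---|---|---|---|
| REG | REG | REG | REG |
| CF | CS | CS | CS |
| CS | CS | RE | $\Pi_2$ |
| REC | REC | RE | $\Pi_2$ |
| RE | RE | RE | $\Pi_2$ |

*No entry can be lowered in the chain (5), even for mixing $X$ and $Y$. The second row is already optimal for maps that are at most two-to-one, and the middle column for finite-to-one maps.*

*Moreover, in the second row $L_c(Y)$ always lies in P, and with arbitrary fibres it can be P-complete. In the last three rows it can be RE-complete with finite fibres and $\Pi_2$-complete with arbitrary fibres.*

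*Proof.* The first row follows from Theorem 4.4(1) and (F2). The bounds in the second row follow from Theorems 4.4(2) and 5.1. In the other rows, $\Phi_c(L_c(X))$ lies in the same class as $L_c(X)$ by Lemma 4.1. The three formulas of Lemma 2.2 then give the three columns.

Optimality of the second row is Theorem 4.3. The P-complete example is the subshift of Theorem 5.1, with the extension supplied by Theorem 4.4(2). For the last two columns of the last three rows, apply Proposition 5.2 to an RE-complete language and to a $\Pi_2$-complete language.

For the first column of those rows, choose $K\subset B^*$ in the given class but not in the preceding one. Take the identity map of the mixing subshift $X(C)$ with $C=cB^*\cup\#K$. Its cyclic language is $\operatorname{Rot}(C^*)\cup B^*$. This lies in the given class, and it contains $\#w$, for $w\in B^*$, exactly when $w\in K$. □

### 5.4 Results for general trios

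Call a trio $\mathcal C$ *stable* if $L_c(X)\in\mathcal C$ implies $L_c(Y)\in\mathcal C$ for every factor map $X\to Y$ of cyclic subshifts. The cyclic half of Troll's theorem asserts that all full trios are stable.

**Theorem 5.4.**

1. *A trio $\mathcal C\subset\mathrm{CF}$ is stable if and only if every cyclic subshift $X$ with $L_c(X)\in\mathcal C$ is sofic.*
2. *A stable full trio containing the single context-free language $L_c(X_*)$ contains every arithmetical language.*
3. *The arithmetical languages form a stable full trio. It is therefore the smallest stable full trio containing CF, and no full trio between CF and RE is stable.*

*Proof.* For 1, necessity is Theorem 4.3. For sufficiency, a factor of a sofic subshift has a regular cyclic language. A trio containing some $L_c(X)$ contains all regular languages: since $\varepsilon\in L_c(X)$, its preimage under a homomorphism erasing all letters is a whole free monoid.

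For 2, let $\mathcal C$ be such a trio. We first prove $\mathrm{RE}\subset\mathcal C$, using the classical simulation of counters by blocks $a^nb^n$ (cf. [18, 11]). By Theorem 4.3, stability and (4),
$$W=\{w\in\{a_0,b_0,c_0,a_1,b_1,c_1\}^*:w^{(0)}w^{(1)}\in L_c(X_*)\}\in\mathcal C.$$

Let $K\in\mathrm{RE}$ be accepted by a two-counter automaton, as in (F6). Represent counter values $x,y$ by the integer $2^x3^y$. Call the letters with subscript $i$ *track $i$*. A computation is written as a word beginning with $c_0a_0$, which places the integer $1$ on track $0$.

If the current integer is on track $i$, put $j=1-i$. An instruction for the counter represented by the prime $p\in\{2,3\}$ is written as a word from the corresponding set:
$$\begin{array}{ll}
\text{increment:}&c_j(b_i\,a_j^{\,p})^*,\\
\text{decrement:}&c_j(b_i^{\,p}a_j)^*,\\
\text{successful zero test:}&c_j(b_i^{\,p}a_j^{\,p})^*(b_ia_j)^r,\quad 0<r<p.
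\end{array}$$
Afterwards the current track is $j$. Input letters, taken from a disjoint alphabet, are inserted where they are read. The word ends with an element of $b_i^*$, where $i$ is the last current track.

The words of this form that follow the transition graph from the initial state to an accepting state form a regular language $R$. Let $g$ erase the input letters. For $u\in R$, we have $g(u)\in W$ exactly when every maximal block $ca^nb^{n'}$ on each track has $n=n'$. This says that each instruction consumes exactly the integer written before it, so that $u$ describes a valid computation. Hence $K$ is the image of $g^{-1}(W)\cap R$ under the homomorphism that keeps only the input letters. So $K\in\mathcal C$.

Now suppose $\Sigma_n\subset\mathcal C$. Proposition 5.2(2) and stability give $\Pi_{n+1}\subset\mathcal C$. Every language in $\Sigma_{n+1}$ is obtained from one in $\Pi_n\subset\Pi_{n+1}$ by erasing a unary witness. So $\Sigma_{n+1}\subset\mathcal C$, and induction proves 2.

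For 3, the arithmetical languages are closed under the full trio operations, and they are stable by Lemma 2.2(3). The remaining assertions follow from 2. □

Theorem 5.4 does not classify the stable full trios that neither lie in CF nor contain $L_c(X_*)$. We leave that case open.
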